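# A short proof of the modular analogue of Vinogradov's bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acharya, Drappeau, Ganguly and Ramaré bounded the least prime at which the Hecke eigenvalue of a cusp form lies in a given set. We give a short proof of their general theorem that uses neither a mean value theorem for multiplicative functions nor the prime number theorem. It consists of estimating one integral on two vertical lines. The bound obtained is uniform in weight and level, and in some cases the same proof gives a smaller exponent.

## 1. The theorem

Let $f$ be a primitive non-CM holomorphic cusp form of weight $k$, level $N$ and trivial nebentypus, with normalized coefficients $a(n)$. By Deligne's theorem, $a(p)=\alpha_p+\beta_p\in[-2,2]$, where $|\alpha_p|,|\beta_p|\le1$, and $\alpha_p\beta_p=1$ for $p\nmid N$. Put
$$
L(s,\operatorname{sym}^\ell f)=\prod_p\prod_{j=0}^{\ell}\bigl(1-\alpha_p^{\ell-j}\beta_p^{\,j}p^{-s}\bigr)^{-1}.
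$$
For $p\nmid N$ the coefficient of $p^{-s}$ is $U_\ell(a(p)/2)$, where $U_\ell$ is the Chebyshev polynomial of the second kind. Let $e_\ell\in\{0,1\}$ be the parity of $\ell$. The hypothesis of [1], with exponent $\lambda_\ell\ge0$, is the following.

**Hypothesis $\mathscr H_\ell$.** The function $L(s,\operatorname{sym}^\ell f)$ is entire, and for every $\varepsilon>0$,
$$
L(\tfrac12+it,\operatorname{sym}^\ell f)\ll_\varepsilon\bigl(N^\ell k^{\ell+e_\ell}(|t|+2)^{\ell+1}\bigr)^{\lambda_\ell+\varepsilon}.
$$

Here $f$ may range over any family of forms, for example those of fixed weight or fixed level. As in [1], we apply the Phragmén–Lindelöf principle to these functions in the strip $\frac12\le\Re s\le2$. The finite order that this requires is no extra assumption, since by [9] they are automorphic $L$-functions up to Euler factors at $p\mid N$.

For $\kappa,y>0$ and $0\le x\le1$, define
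$$
\mathscr F(x;\kappa)=\int_0^{x/(1+x)}\frac{h^{\kappa-1}}{1-h}\,dh,\qquad
\mathscr G(y;\kappa)=\max\{x\in[0,1]:\mathscr F(x;\kappa)\le1/y\}.
$$

**Theorem.** *Let $b_1,\dots,b_L$ be non-negative integers and put $B(x)=\sum_{\ell=1}^L b_\ell U_\ell(x/2)$. Suppose that $\kappa>0$, $F\in\mathbb R$ and $I\subset[-2,2]$ satisfy*
$$
B\ge\kappa\ \text{ on }[-2,2]\smallsetminus I,\qquad B\ge F\ \text{ on }[-2,2].
$$
*Assume $\mathscr H_\ell$ for $\ell\le L$, and put*
$$
Q=\prod_{\ell=1}^L\bigl(N^\ell k^{\ell+e_\ell}\bigr)^{2b_\ell\lambda_\ell},\qquad \theta=\mathscr G(\kappa-F;\kappa).
$$
*Then for every $\varepsilon>0$ there is a prime $p$ with $a(p)\in I$ and*
$$
p\ll Q^{1/(1+\theta)}(Nk)^\varepsilon .
$$
*The implied constant depends only on $\varepsilon,B,\kappa,F$ and the constants in the hypotheses $\mathscr H_\ell$.*

Fixing $k$ and taking $N$ large, or fixing $N$ and taking $k$ large, gives respectively
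$$
\frac{\log p}{\log N}\le\frac{2\sum_\ell \ell b_\ell\lambda_\ell}{1+\mathscr G(\kappa-F;\kappa)}+\varepsilon,
\qquad
\frac{\log p}{\log k}\le\frac{2\sum_\ell(\ell+e_\ell)b_\ell\lambda_\ell}{1+\mathscr G(\kappa-F;\kappa)}+\varepsilon .
$$
These two bounds are the main theorem of Acharya, Drappeau, Ganguly and Ramaré [1, Theorem 1.11, the "generic theorem"].

### Previous work

Lemke Oliver and Thorner [6] obtained $p\le (Nk^2)^{O_I(1)}$ for intervals $I$ from log-free zero density estimates. The explicit exponents above are due to [1], and I know of no other proof of them.

The proof in [1] compares upper and lower bounds for a sum of a multiplicative function. The upper bound is a contour shift. The lower bound carries the difficulty, and has three stages:

1. A Wirsing-type mean value theorem [10, Theorem 21.2] is quoted and applied to $\mu^2(n)\kappa^{\omega(n)}$. Its hypothesis is the prime number theorem with an error term.
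2. A smoothed version of that asymptotic formula is derived.
3. Integers are split according to their largest prime factor. The smoothed formula is applied for each large prime, and the results are summed with the prime number theorem.

In the arXiv version, the third stage also needs a repair. The proof of Lemma 5.1 there bounds $g(p)g(n)$ from below by $F\kappa^{\omega(n)}$. This fails when $g(p)=F<0$ and $g(n)>\kappa^{\omega(n)}$.

### What is new

We remove all three stages. With a cutoff that is smooth in $\log n/\log P$, where $P$ is the prime to be bounded, the integral that gives the upper bound also gives the lower bound, by dominated convergence. Apart from the facts about $f$ stated above, the only arithmetic inputs are
$$
\lim_{s\to1}(s-1)\zeta(s)=1
$$
and Mertens' elementary estimate
$$
\sum_{P\le p\le P^t}\frac1p=\log t+O\Bigl(\frac1{\log P}\Bigr)\qquad(P\ge2,\ t\ge1).\tag{1}
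$$
Weight and level are treated together. Since integers are never split by their prime factors, the restriction $\theta\le1$ also disappears (Section 3).

The individual devices have precedents. Comparison with a model through a non-negative convolution factor is used for sign changes by Kowalski, Lau, Soundararajan and Wu [5] and by Matomäki [8]. Tao [11] uses logarithmic averages to avoid mean value theorems in Vinogradov's original problem. Evaluating smooth logarithmic sums from the pole of $\zeta$ is familiar from sieve theory [4, Appendix D]. Series like (2) below appear in work of Granville and Soundararajan [3] and Li [7].

## 2. Proof of the theorem

The polynomial $B$ has mean zero on $[-2,2]$ for the weight $\sqrt{4-x^2}$, so $F\le0$. Hence $c:=\kappa-F>0$, and also $\theta>0$.

### Step 1. The function that determines the exponent

Let $\gamma(t)=t^{\kappa-1}/\Gamma(\kappa)$ for $t>0$ and $w(t)=1/t$ for $t\ge1$, both being zero elsewhere. Their Laplace transforms are $z^{-\kappa}$ and $E(z)=\int_1^\infty e^{-zt}\,dt/t$. The series of convolutions
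$$
\sigma=\gamma-c\,\gamma*w+\frac{c^2}{2!}\,\gamma*w*w-\cdots\tag{2}
$$
converges in $L^1(e^{-t}dt)$, so
$$
\int_0^\infty\sigma(t)e^{-zt}\,dt=z^{-\kappa}e^{-cE(z)}\qquad(\Re z=1).\tag{3}
$$
The term with $j$ factors $w$ is continuous on $(0,\infty)$ and vanishes for $t\le j$. Thus $\sigma$ is continuous on $(0,\infty)$ and equals $\gamma$ on $(0,1]$. For $1\le t\le2$, the substitution $x=t(1-h)$ gives
$$
\sigma(t)=\gamma(t)-c\int_1^t\gamma(t-x)\frac{dx}x=\gamma(t)\bigl(1-c\,\mathscr F(t-1;\kappa)\bigr).\tag{4}
$$
Fix $u$ with $1<u<1+\theta$. By (4), $\sigma>0$ on $(0,u]$.

### Step 2. The integral

Fix $0<\delta<\frac12$ and a smooth function $\phi\ge0$ with support in $(u-\delta,u)$ and integral $1$. From now on, implied constants may also depend on $u,\delta,\phi$. Put $\Phi(z)=\int\phi(t)e^{zt}\,dt$. Integration by parts gives, for every $j\ge0$,
$$
\Phi(z)\ll_j(1+|z|)^{-j}e^{(u-\delta)\Re z}\qquad(\Re z\le1).\tag{5}
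$$
Fourier inversion gives $\phi(t)=\frac1{2\pi i}\int_{\Re z=1}e^{-tz}\Phi(z)\,dz$.

Let $P\ge3$ and $\mathcal L=\log P$. For a Dirichlet series $A(s)=\sum A_nn^{-s}$ that converges absolutely in $\Re s>1$, and for $y\ge0$, termwise integration gives
$$
S_A(y):=\sum_n\frac{A_n}{n}\,\phi\Bigl(y+\frac{\log n}{\mathcal L}\Bigr)
=\frac1{2\pi i}\int_{\Re z=1}A\Bigl(1+\frac z{\mathcal L}\Bigr)e^{-yz}\Phi(z)\,dz.\tag{6}
$$
We first apply this to a model that does not depend on $f$:
$$
Z(s)=\zeta(s)^\kappa\exp\Bigl(-c\sum_{p\ge P}p^{-s}\Bigr),
\qquad\text{where}\quad \zeta(s)^\kappa=\exp\Bigl(\kappa\sum_p\sum_{j\ge1}\frac{p^{-js}}j\Bigr).
$$
The coefficient of $\log Z$ at a prime $p$ is $\kappa$ if $p<P$, and $F$ if $p\ge P$.

**Lemma.** *If $P$ is large enough, then $S_Z(y)\ge0$ for all $y\ge0$, and $S_Z(0)\ge1$.*

*Proof.* If $y\ge u-1$, only integers $n<P$ contribute to the sum. For these, $Z$ has the same coefficients as $\zeta^\kappa$, and they are non-negative.

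Now let $0\le y\le u-1$. For fixed $z$ with $\Re z=1$, partial summation and (1) give, as $P\to\infty$,
$$
\sum_{p\ge P}p^{-1-z/\mathcal L}=z\int_1^\infty e^{-zt}\sum_{P\le p\le P^t}\frac1p\,dt\ \longrightarrow\ z\int_1^\infty e^{-zt}\log t\,dt=E(z).
$$
Together with the pole of $\zeta$, this shows that
$$
\mathcal L^{-\kappa}Z(1+z/\mathcal L)\longrightarrow z^{-\kappa}e^{-cE(z)}.
$$
On the whole line $\Re z=1$, the left side has modulus at most
$$
\mathcal L^{-\kappa}\zeta(1+1/\mathcal L)^\kappa\exp\Bigl(c\sum_{p\ge P}p^{-1-1/\mathcal L}\Bigr)\ll1.
$$
So dominated convergence applies in (6), uniformly in $y$ because $|e^{-yz}|\le1$. By (3) and Fubini's theorem,
$$
\mathcal L^{-\kappa}S_Z(y)\longrightarrow\int_0^\infty\sigma(t)\phi(y+t)\,dt\ \ge\ \min_{[1/2,\,u]}\sigma>0 .
$$
The inequality holds because $\phi(y+\cdot)$ has integral $1$ and support in $[\frac12,u]$. Hence, for large $P$, we have $S_Z(y)\ge1$ throughout $[0,u-1]$. ∎

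### Step 3. The lower bound

Suppose that $P$ is large enough for the lemma, and that $a(p)\notin I$ for all $p<P$. Define
$$
R(s)=\sum_d\frac{r(d)}{d^s}=\exp\Bigl(\sum_{p<P}\frac{B(a(p))-\kappa}{p^s}+\sum_{p\ge P}\frac{B(a(p))-F}{p^s}\Bigr).
$$
The numerators in the exponent are bounded and non-negative, so $r(d)\ge0$ and $r(1)=1$. Multiplying out the product $RZ$ and using the lemma, we get
$$
S_{RZ}(0)=\sum_d\frac{r(d)}d\,S_Z\Bigl(\frac{\log d}{\mathcal L}\Bigr)\ge S_Z(0)\ge1.\tag{7}
$$

### Step 4. The upper bound

Let $D(s)=\prod_\ell L(s,\operatorname{sym}^\ell f)^{b_\ell}$. The Dirichlet series $\log(RZ)$ and $\log D$ are supported on prime powers and have bounded coefficients. At each prime $p\nmid N$, both have the coefficient $B(a(p))$. Therefore $RZ=De^W$, where $W$ is holomorphic in $\Re s>\frac12$. For $\Re s\ge\frac12+\delta$,
$$
|W(s)|\le O\Bigl(1+\sum_{p\mid N}p^{-1/2}\Bigr)\le\delta\log N+O(1).
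$$

By hypothesis $D$ is entire, and $D(s)\ll Q^{1/2}(Nk)^\delta|s|^C$ on $\Re s=\frac12$ for some constant $C\ge0$. The same bound is trivial on $\Re s=2$, so it holds between these lines by Phragmén–Lindelöf. Thus
$$
(RZ)(s)\ll Q^{1/2}(Nk)^{2\delta}|s|^C\qquad(\tfrac12+\delta\le\Re s\le2).
$$
In (6), take $A=RZ$ and $y=0$, and move the line of integration to $\Re z=-(\frac12-\delta)\mathcal L$. Since $|1+z/\mathcal L|\le1+|z|$, the bounds (5) and (7) give
$$
1\le S_{RZ}(0)\ll Q^{1/2}(Nk)^{2\delta}P^{-(u-\delta)(1/2-\delta)}.
$$
Hence
$$
P^{(u-\delta)(1-2\delta)}\ll Q\,(Nk)^{4\delta}.\tag{8}
$$

So a prime with $a(p)\in I$ exists. The least one either is below the threshold in the lemma, which does not depend on $f$, or can be taken as $P$ in (8). Finally, $Q$ is at most a fixed power of $Nk$. Taking $u$ close to $1+\theta$ and $\delta$ small therefore proves the theorem. ∎

## 3. Complements

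### The special cases in [1]

Theorems 1.1, 1.3 and 1.5 of [1] are deduced there from the general theorem by the following choices, with $\eta>0$.

* Take $B(x)=x$, $\kappa=\eta$ and $F=-2$. This gives a prime with $a(p)\le\eta$, and $Q=(Nk^2)^{2\lambda_1}$.
* Take $B(x)=x^2-1$, $\kappa=2\eta+\eta^2$ and $F=-1$. This gives a prime with $|a(p)|\le1+\eta$, and $Q=(Nk)^{4\lambda_2}$.
* Take $(b_1,\dots,b_5)=(0,3,5,4,1)$ and $I=[0,2]$, with the convexity exponents $\lambda_\ell=\frac14$. Then $Q=N^{21}k^{24}$. Since $\theta>0$, there is a prime $p\ll N^{21}k^{24}$ with $a(p)\ge0$.

In the last case we need $B>0$ on $[-2,0]$. We have $B(x)=1+x(x+1)(x^3+3x^2-2x-7)$, which is at least $1$ on $[-1,0]$. For $x=-1-t$ with $0\le t\le1$,
$$
1-B(x)=t(3-2t-5t^2+t^3+t^4)\le t(3-2t-3t^2)\le t\bigl(\tfrac{10}3-4t\bigr)\le\tfrac{25}{36}.
$$

### A smaller exponent

The condition $u<1+\theta$ was used only to ensure that $\sigma>0$ on $(0,u]$. The same proof therefore shows:

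*The theorem holds with $1+\theta$ replaced by $u_0=\sup\{u:\sigma>0\text{ on }(0,u]\}$.*

By (4), $1+\theta=\min(u_0,2)$. So this is strictly stronger whenever $(\kappa-F)\mathscr F(1;\kappa)<1$.

For example, take $I=[-\sqrt3,\sqrt3]$, $B(x)=x^2-1$, $\kappa=2$ and $F=-1$. On $[1,3]$ only three terms of (2) occur, and the third is non-negative, so
$$
\sigma(t)\ge 4t-3-3t\log t .
$$
The right side is concave, and positive at $t=1$ and $t=\frac52$. Hence $u_0>\frac52$. With the convexity exponent $\lambda_2=\frac14$, which holds by [2], there is a prime
$$
p\ll(Nk)^{2/5}\quad\text{with}\quad|a(p)|\le\sqrt3 .
$$
For the same data, [1, Theorem 1.11] gives the exponent $\frac12+\varepsilon$.
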